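\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\su}{\mathfrak{su}}

\begin{document}
\title[Supersymmetry and Calogero models]{Superconformal symmetry and
Calogero models with four or more particles}
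\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Mechanics with \( \mathcal N=4 \) supersymmetry, \( n \) bosons and
  \( 4n \) fermions is described by two prepotentials, one of which solves
  the WDVV equations. The classical Calogero potential arises in this way
  for \( n\leqslant3 \), and the case \( n\geqslant4 \) has been open since
  the work of Gibbons \& Townsend and Wyllard. We prove that for \( n=4 \)
  there is no translation-invariant model with \( \su(1,1|2) \)-symmetry,
  even locally. For every \( n\geqslant4 \), we prove that the rational,
  trigonometric, hyperbolic and elliptic systems have no \( \mathcal N=4 \)
  extension, conformal or not, whose prepotential has an expansion in powers
  and logarithms at a triple collision.
\end{abstract}

\subjclass[2020]{Primary 81Q60; Secondary 53D45, 70H06}
\keywords{Calogero model, superconformal symmetry, WDVV equations,
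prepotential, triple collision}

\maketitle

\section{Introduction}

Systems of particles on a line can be made supersymmetric in several ways.
For \( \mathcal N=2 \) supersymmetry it is enough to write the potential as
\( \frac12|\nabla U|^2 \), and Freedman \& Mende~\cite{FM} extended
Calogero's inverse-square model in this way for any number \( n \) of
particles. Gibbons \& Townsend~\cite{GT} proposed that an \( \mathcal N=4 \)
extension, with superconformal algebra \( \su(1,1|2) \), should describe an
extremal Reissner--Nordstr\"om black hole. The equations for
\( \mathcal N=4 \) systems with a flat kinetic term and \( 4n \) fermions
were found by Wyllard~\cite{Wyllard}, see also~\cite{BGL,GLP1}. They require
\( U \) to be coupled to a solution \( F \) of the WDVV equations. The
question is then whether \( \frac12|\nabla U|^2 \) can be the Calogero
potential.

For three particles the answer is yes~\cite{GLP1,BKS,KLP}. For more
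particles, Wyllard showed that there is no solution with the usual
logarithmic \( U \) and only two-body forces. Galajinsky, Lechtenfeld \&
Polovnikov~\cite{GLP2} excluded irreducible models in which both
prepotentials are sums of logarithmic terms attached to covectors. However,
this ansatz is too narrow: Krivonos, Lechtenfeld \& Polovnikov~\cite{KLP}
found four-particle models outside it, with other potentials. Calogero
systems have since been given \( \mathcal N=4 \) supersymmetry by using of
the order of \( n^2 \) fermions~\cite{FIL,KLS}. There are also models with
\( U=0 \), where the potential is a quantum effect~\cite{Wyllard,AF}. The
original problem has remained open for each \( n\geqslant4 \).

We approach it without any ansatz for \( F \). In~\S\ref{sec:pre} we
eliminate \( F \) and obtain a condition on the eigenvectors of the Hessian
of \( U \). In~\S\ref{sec:three} this condition is linearised about the
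three-particle solutions, which turn out to be very rigid. When three
particles collide the remaining ones exert a tidal force on them, and we
show in~\S\ref{sec:collision} that this force is incompatible with
supersymmetry. Consequently, for \( n\geqslant4 \) there is no solution for
which \( U \) has an expansion in powers and logarithms at a triple
collision (Theorem~\ref{thm:all}). One thin sector at one collision is
enough. Conformal symmetry is not needed, and the trigonometric, hyperbolic
and elliptic potentials are included.

In~\S\ref{sec:four} we remove the hypothesis on \( U \) for the
superconformal four-particle problem. The Lax matrix is used to show that any
local solution is algebraic and has at worst logarithmic growth at a triple
collision. So there is no solution on any open set
(Theorem~\ref{thm:four}), which settles the first open case.

For \( n\geqslant5 \) we do not know how to remove the hypothesis. It holds
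for the globally defined solutions with \( \nabla U \) algebraic, and for
those with \( F \) of covector type and \( U \) arbitrary
(Corollary~\ref{cor:classes}).

\section{Prepotentials and Supersymmetry}
\label{sec:pre}

Let \( U \) and \( F \) be smooth real functions on an open subset of
Euclidean space. Writing subscripts for partial derivatives, the conditions
for \( \mathcal N=4 \) supersymmetry are~\cite[(3.7)]{Wyllard}
\begin{equation}
  \label{eq:structure}
  \sum_r F_{ikr}F_{jlr}=\sum_r F_{jkr}F_{ilr},\qquad
  U_{ij}=\sum_k F_{ijk}U_k .
\end{equation}
The classical potential is \( \frac12V \), where
\begin{equation}
  \label{eq:eikonal}
  V=\nabla U\cdot\nabla U .
\end{equation}
For \( \su(1,1|2) \)-symmetry one needs in addition~\cite[\S4]{GLP2}
\begin{equation}
  \label{eq:conformal}
  \sum_i x_iF_{ijk}=-\delta_{jk},\qquad x\cdot\nabla U=-C,
\end{equation}
the constant \( C \) being the central charge. By a \emph{Calogero
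potential} we mean
\begin{equation}
  \label{eq:V}
  V=g^2\sum_{i<j}\cV(x_i-x_j)+\omega^2\sum_i x_i^2+\text{constant},
\end{equation}
where \( g>0 \) and \( \cV(t) \) is one of \( 2/t^2 \), \( 2/\sin^2t \),
\( 2/\sinh^2t \) or \( 2\wp(t) \), with \( \wp \) real on the real axis. The
\emph{rational} potential is \( g^2\sum_{i<j}2/(x_i-x_j)^2 \). As
\eqref{eq:structure} is linear in \( U \), we take \( g=1 \).

Put \( p=\nabla U \) and \( A=\Hess U \), and let \( B \) be the tensor of
third derivatives of \( U \). Put also \( N=\frac12\nabla V \) and
\( M=\frac12\Hess V \). We identify symmetric two-tensors with
endomorphisms. Differentiating~\eqref{eq:eikonal} gives
\begin{equation}
  \label{eq:flow}
  Ap=N,\qquad B(p)=M-A^2,
\end{equation}
and if \( x\cdot\nabla U \) is constant then
\begin{equation}
  \label{eq:euler}
  Ax=-p,\qquad B(x)=-2A .
\end{equation}

Analytic continuation will later force us to consider complex-valued
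\( U \). The dot product is then extended bilinearly. An eigenvector for a
simple eigenvalue of a complex symmetric matrix is not null, so it may still
be normalised. Given unit eigenvectors \( e_a \) of \( A \), we write
\( u_a=u\cdot e_a \).

\begin{definition}
  A function \( U \) is \emph{admissible} if the following holds at each
  point. Whenever \( \mu_1\ne\mu_2 \) are simple eigenvalues of \( A \) with
  \( \mu_1\mu_2p_1p_2\ne0 \), we have
  \begin{equation}
    \label{eq:admissible}
    B(u,e_1,e_2)=0\quad\text{for all \( u \) with}\quad
    \frac{\mu_1u_1}{p_1}=\frac{\mu_2u_2}{p_2}.
  \end{equation}
\end{definition}

The next result is a pointwise form of the Darboux--Egoroff property of
canonical coordinates on a Frobenius manifold, for which
see~\cite{Dubrovin}.

\begin{lemma}
  \label{lem:admissible}
  If \( (U,F) \) satisfies~\eqref{eq:structure}, then \( U \) is admissible.
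  Moreover, \( p_a\ne0 \) for each simple non-zero eigenvalue \( \mu_a \).
\end{lemma}

\begin{proof}
  Let \( F_u \) be the endomorphism with entries \( \sum_kF_{ijk}u_k \).
  These endomorphisms commute and \( A=F_p \). So if \( \mu_a \) is simple,
  then \( F_ue_a=\ell_a(u)e_a \) for a linear form \( \ell_a \). The symmetry
  of \( F_{ijk} \) gives \( \ell_a(u)=\ell_a(e_a)u_a \). For
  \( \mu_a=\ell_a(p) \) non-zero, this shows that \( p_a\ne0 \) and
  \( \ell_a(u)=\mu_au_a/p_a \).

  Let \( G \) be the tensor of fourth derivatives of \( F \). Differentiate
  \( [F_u,F_v]=0 \) in the direction \( v \), for constant vectors \( u \)
  and \( v \), and evaluate on \( e_1,e_2 \). We get
  \begin{equation*}
    \bigl(\ell_2(v)-\ell_1(v)\bigr)G(u,v,e_1,e_2)
    =\bigl(\ell_2(u)-\ell_1(u)\bigr)G(v,v,e_1,e_2).
  \end{equation*}
  Take \( v \) to be the value of \( p \) at the given point. If
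  \( \ell_1(u)=\ell_2(u) \), then \( G(u,p,e_1,e_2)=0 \). On the other hand,
  differentiating \( A=F_p \) gives
  \( B(u,e_1,e_2)=G(u,p,e_1,e_2)+e_1\cdot F_{Au}e_2 \), and the last term is
  zero.
\end{proof}

By continuity, \( U \) is also admissible when \( F \) is only defined on a
dense open subset of the domain of \( U \).

\section{Three Particles}
\label{sec:three}

Let \( \bar x \) be the centre of mass of \( x_1,x_2,x_3 \) and let
\( w\in\mathbb R^2 \) describe their relative position. We use polar
coordinates \( (\rho,\theta) \) for \( w \), with
\( x_k=\bar x+w_k \) and \( w_k=\sqrt{2/3}\,\rho\cos(\theta+2\pi k/3) \).
Then
\begin{equation}
  \label{eq:moments}
  \sum_kw_k^2=\rho^2,\qquad \sum_kw_k^3=\frac{\rho^3\cos3\theta}{\sqrt6},
\end{equation}
and the rational potential for these three particles is
\begin{equation*}
  V^0=\frac{v(\theta)}{\rho^2},\qquad v=\frac9{\sin^23\theta}.
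\end{equation*}
The solutions of \eqref{eq:eikonal} with \( w\cdot\nabla U \) constant are
\begin{equation}
  \label{eq:U0}
  U^0=c\log\rho+\int q\,d\theta,\qquad c^2+q^2=v ,
\end{equation}
compare~\cite{BKS,KLP}. We allow \( c\in\mathbb C \). A superscript \( 0 \)
marks the tensors associated to \( U^0 \), and a prime denotes
\( d/d\theta \). An important role will be played by the function
\begin{equation*}
  \tau=1+cq'/v .
\end{equation*}

\begin{lemma}
  \label{lem:tau}
  If \( \tau \) is constant, then it is \( 1 \), \( -2 \) or \( 4 \). The
  value \( -2 \) occurs only for \( U^0=\pm\log(\rho^3\sin3\theta) \), up to
  an additive constant.
\end{lemma}

\begin{proof}
  If \( c=0 \) then \( \tau=1 \). Otherwise \( q'=kv \) for a constant
  \( k \), so \( q=a-3k\cot3\theta \). Comparing with
  \( q^2=9\cot^23\theta+9-c^2 \) gives \( k^2=1 \), \( a=0 \) and
  \( c^2=9 \). Thus \( \tau=1+ck \) is \( -2 \) or \( 4 \), and in the first
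  case \( q=c\cot3\theta \).
\end{proof}

In the orthonormal polar frame, at \( \rho=1 \), we have
\begin{equation*}
  p^0=(c,q),\qquad
  A^0=\begin{pmatrix}-c&-q\\-q&q'+c\end{pmatrix},\qquad \det A^0=-v\tau .
\end{equation*}
The discriminant \( (q'+2c)^2+4q^2 \) of \( A^0 \) has a pole at
\( \theta=0 \), so it is not identically zero. Neither is \( \tau \), by
Lemma~\ref{lem:tau}. We work on a \emph{regular} interval of values of
\( \theta \), meaning one where the discriminant, \( \tau \), \( q \),
\( \sin3\theta \) and \( \cos3\theta \) have no zeros.

For a symmetric two-tensor \( Q \), put
\begin{equation*}
  [Q]=q(Q_{\theta\theta}-Q_{\rho\rho})+(q'+2c)Q_{\rho\theta}.
\end{equation*}
This vanishes on \( \Id \) and \( A^0 \), so it is a non-zero multiple of
\( Q(\varepsilon_1,\varepsilon_2) \), where \( \varepsilon_1,\varepsilon_2 \)
are the unit eigenvectors of \( A^0 \). Note that
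\( [p^0\otimes p^0]=qv\tau \) at \( \rho=1 \), so
\( p^0\cdot\varepsilon_i\ne0 \). Define
\begin{equation*}
  \cT f=\rho^2\,p^0\cdot\nabla f,\qquad
  \cL f=\rho^2\bigl[\Hess f-B^0\bigl((A^0)^{-1}\nabla f\bigr)\bigr].
\end{equation*}
We will see that these operators linearise \eqref{eq:eikonal}
and~\eqref{eq:admissible}.

\begin{lemma}
  For \( f=\rho^sh(\theta) \) we have \( \cT f=\rho^s(sch+qh') \) and
  \begin{equation}
    \label{eq:L}
    \begin{split}
      \rho^{-s}\cL f&=q\bigl(h''-s(s-2)h\bigr)+(s-1)(q'+2c)h'\\
      &\qquad+\Bigl(\frac8\tau-3\tau\Bigr)(sqh-ch').
    \end{split}
  \end{equation}
\end{lemma}

\begin{proof}
  We compute at \( \rho=1 \). The formula for \( \cT \) is clear, and the
  first line of~\eqref{eq:L} is \( [\Hess f] \). Applying it to \( V^0 \)
  and using \( v'=2qq' \) gives
  \begin{equation*}
    2[M^0]=q\bigl(v''-8v-6q'(q'+2c)\bigr).
  \end{equation*}
  Now \( vv''-\frac32v'^2=18v^2 \) and
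  \( vq'^2=\frac14v'^2+v^2(\tau-1)^2 \), so \( [M^0]=qv(8-3\tau^2) \).
  Equations \eqref{eq:flow} and \eqref{eq:euler} give
  \( [B^0(p^0)]=[M^0] \) and \( [B^0(w)]=0 \). Hence
  \( [B^0(u)]=u_\theta[M^0]/q \) for all \( u \). Finally, the vector
  \( u=(A^0)^{-1}\nabla f \) has \( u_\theta=-(sqh-ch')/(v\tau) \).
\end{proof}

The kernel of \( \cT \) in degree \( s \) is spanned by
\( f_s=\rho^s\exp(-sc\int d\theta/q) \). Substitution in~\eqref{eq:L} gives
\begin{equation}
  \label{eq:Lfs}
  \cL f_s=\frac{sv}{q\tau}\bigl(8-(1+s)\tau^2\bigr)f_s,\qquad
  \cL\rho^s=-\frac{sq}\tau\bigl(3\tau^2+(s-2)\tau-8\bigr)\rho^s .
\end{equation}
Differentiating the first of these at \( s=0 \) and using
Lemma~\ref{lem:tau}, we find
\begin{equation}
  \label{eq:Llog}
  \cL\Bigl(\log\rho-c\int\frac{d\theta}q\Bigr)
  =\frac v{q\tau}(8-\tau^2)\not\equiv0 .
\end{equation}

\begin{proposition}
  \label{prop:modes}
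  Let \( s>0 \) and suppose that \( f=\rho^sh(\theta) \) is non-zero, with
  \( \cL f=0 \) and \( \cT f=\kappa\rho^s \) for a constant \( \kappa \).
  \begin{enumerate}
  \item[(a)] If \( \kappa=0 \), then either \( s=7 \), or \( s=1 \) and
    \( \tau=-2 \).
  \item[(b)] If \( \kappa\ne0 \) and \( s \) is \( 2 \) or \( 4 \), then
    \( s=4 \) and \( \tau=-2 \).
  \end{enumerate}
\end{proposition}

\begin{proof}
  In case (a), equation~\eqref{eq:Lfs} gives \( (1+s)\tau^2=8 \), and we
  apply Lemma~\ref{lem:tau}.

  For (b), suppose first that \( c=0 \), so \( q=\pm3/\sin3\theta \). Then
  \( h=k+k'\cos3\theta \) with \( k'\ne0 \), and \eqref{eq:L} becomes
  \begin{equation*}
    \cL f=\rho^sq\bigl(s(7-s)k+(16s-s^2-18)k'\cos3\theta\bigr).
  \end{equation*}
  This is not zero for \( s=2 \) or \( 4 \).

  So \( c\ne0 \) and \( f=(\kappa/sc)\rho^s+kf_s \). Continue the identity
  \( \cL f=0 \) analytically to a half-plane where the imaginary part of
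  \( \theta \) is large. There \( v \), \( q \) and \( \tau \) are
  holomorphic functions of \( e^{6i\theta} \), and \( q \) tends to
  \( \pm ic \). The translation \( \theta\mapsto\theta+\pi/3 \) thus fixes
  \( \cL\rho^s \) and multiplies \( \cL f_s \) by \( e^{\pm i\pi s/3}\ne1 \).
  Therefore \( \cL\rho^s=0 \), that is \( 3\tau^2+(s-2)\tau-8=0 \). So
  \( \tau \) is constant. The values \( 1,-2,4 \) give \( s=7,4,-8 \)
  respectively.
\end{proof}

For the exceptional solution \( U^0=\log(\rho^3\sin3\theta) \) we need
explicit formulae. Here \( c=3 \) and \( q=3\cot3\theta \). For
\( f=\rho^s\cos^a3\theta \), equation~\eqref{eq:L} gives
\begin{equation}
  \label{eq:exceptional}
  \begin{split}
    \cT f&=3(s-3a)f,\\
    \cL f&=\Bigl(9a(3a+s-2)\tan3\theta
    +3\bigl(9a(s-2)-s(s-4)\bigr)\cot3\theta\Bigr)f .
  \end{split}
\end{equation}
The solution in Proposition~\ref{prop:modes}(a) is
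\( f_1=\rho\cos^{1/3}3\theta \). Its vector \( \xi_1=(A^0)^{-1}\nabla f_1 \)
satisfies
\begin{equation}
  \label{eq:quadratic}
  \xi_1=\rho^2\cos^{1/3}3\theta\,\bigl(-\tfrac12,\tfrac16\tan3\theta\bigr),
  \qquad M^0(\xi_1,\xi_1)=2\cos^{-4/3}3\theta .
\end{equation}

\section{Triple Collisions}
\label{sec:collision}

Consider now \( \mathbb R^2\times\mathbb R^k \) with orthonormal coordinates
\( (w,z) \). A \emph{sector} is a set on which \( 0<\rho<\rho_0 \), the angle
\( \theta \) lies in an open interval and \( z \) lies in an open ball.

\begin{definition}
  A smooth function \( U \) on a sector is \emph{polyhomogeneous} if, as
  \( \rho\to0 \), it has an asymptotic expansion
  \begin{equation*}
    U\sim\sum_{s,j}\rho^s(\log\rho)^j\,U_{s,j}(\theta,z)
  \end{equation*}
  that may be differentiated term by term. Here the \emph{exponents} \( s \)
  are real, the \( j \) are non-negative integers, the coefficients are
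  smooth, and only finitely many terms have exponent below any given bound.
\end{definition}

We write \( \cO(s) \) for an expansion all of whose exponents are at least
\( s \). The \emph{leading term} of an expansion is the one with the least
exponent and, among those, the highest power of \( \log\rho \).

\begin{proposition}
  \label{prop:collision}
  Suppose that \( V-V^0 \) is smooth at \( w=0 \), and that
  \begin{equation}
    \label{eq:tidal}
    V=V^0+W_0(z)+W_2(z)\rho^2+W_3(z)\rho^3\cos3\theta+\cO(4)
  \end{equation}
  with \( W_2 \) and \( W_3 \) nowhere zero. Then no admissible
  polyhomogeneous function \( U \), real or complex, satisfies
  \eqref{eq:eikonal} on a sector and has \( \rho\nabla_wU \) bounded.
\end{proposition}

\begin{proof}
  Suppose that \( U \) is such a function. We determine its leading part,
  reduce to a problem in the \( w \)-plane, and then find the obstruction.

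  \emph{The leading part.} As \( \rho\,\partial_\rho U \) and
  \( \partial_\theta U \) are bounded, \( U \) has no negative exponents and
  its part of exponent zero is \( c(z)\log\rho+U_*(\theta,z) \). By
  \eqref{eq:eikonal}, for each \( z \) this is one of the
  functions~\eqref{eq:U0}. Shrink the sector so that the interval is regular
  for all \( z \).

  The matrix \( \rho^2A \) tends to \( \diag(\rho^2A^0,0) \). For small
  \( \rho \) it follows that \( A \) has two simple eigenvalues
  \( \mu_1,\mu_2 \) of order \( \rho^{-2} \), with unit eigenvectors
  \( e_i \) tending to \( \varepsilon_i \), and that \( p_1p_2\ne0 \). All of
  these have expansions, and \eqref{eq:admissible} applies to them.

  Let \( y \) be a constant vector in \( \mathbb R^k \) and put
  \( f=\partial_y(c\log\rho+U_*) \). Since
  \( y\cdot e_i=Ay\cdot e_i/\mu_i \), the vector
  \( u=y-\sum_i(y\cdot e_i)e_i \) equals \( y-(A^0)^{-1}\nabla_wf \) up to
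  terms of exponent greater than one. It has \( u_1=u_2=0 \), so
  \( B(u,e_1,e_2)=0 \). The terms of exponent \( -2 \) in this equation give
  \( \cL f=0 \). But \( c^2+q^2=v \) shows that
  \( \nabla_wf=(\partial_yc)\rho^{-1}(1,-c/q) \), so
  \eqref{eq:Llog} forces \( \partial_yc=0 \). Thus \( c \) is constant and
  \begin{equation*}
    U=U^0(w)+U_0(z)+\varphi,\qquad\varphi=\cO(s).
  \end{equation*}
  We take \( s\in(0,\infty] \) to be the least exponent of \( \varphi \).

  \emph{Reduction to the plane.} Use a bar for the objects formed from
  \( U \) with \( z \) held fixed. Thus \( \bar p=\nabla_wU \), and
  \( \bar A=\Hess_wU \) has eigenvalues \( \bar\mu_i \) and unit eigenvectors
  \( \bar e_i \). The off-diagonal block of \( \rho^2A \) is \( \cO(s+1) \).
  By perturbation theory for a simple eigenvalue, \( e_i \) has
  \( z \)-component \( \cO(s+1) \) and \( w \)-component
  \( \bar e_i+\cO(2s+2) \). Also
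  \begin{equation*}
    \mu_i=\bar\mu_i\bigl(1+\cO(2s+2)\bigr),\qquad
    p\cdot e_i=(\bar p\cdot\bar e_i)\bigl(1+\cO(s+2)\bigr).
  \end{equation*}
  Put \( R=\bar A^{-1}\bar p=\cO(1) \). The vector \( u \) in the
  \( w \)-plane with \( \mu_iu_i=p_i \) for \( i=1,2 \) is then
  \( R+\cO(s+3) \). We have \( \bar B=\cO(-3) \), whilst the components of
  \( B \) with two \( w \)-indices and one \( z \)-index are \( \cO(s-2) \),
  and those with one \( w \)-index are \( \cO(s-1) \). So
  \eqref{eq:admissible} gives
  \begin{equation}
    \label{eq:slice}
    \bar B(R,\bar e_1,\bar e_2)=\cO(s).
  \end{equation}
  Moreover, with \( E=W_0-\nabla U_0\cdot\nabla U_0 \),
  equation~\eqref{eq:eikonal} reads
  \begin{equation}
    \label{eq:slice-eikonal}
    \bar p\cdot\bar p=V^0+E+W_2\rho^2+W_3\rho^3\cos3\theta
    +\cO(\min\{s,4\}).
  \end{equation}

  We now make a Legendre transformation. All identities from here on are
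  between formal expansions, with substitutions made by Taylor's formula. As
  \( A^0 \) is invertible, there is a unique \( \xi=\cO(s+1) \) such that
  \( \tilde w=w+\xi \) satisfies \( p^0(\tilde w)=\bar p(w) \). Define
  \begin{equation*}
    \psi(\tilde w)=U^0(w)+\varphi(w)-U^0(\tilde w)+\bar p\cdot\xi .
  \end{equation*}
  Then \( \psi=\varphi+\cO(2s) \), and for fixed \( z \) we have
  \( d\psi=\xi\cdot d\bar p \). In the variable \( \tilde w \) this says that
  \( \nabla\psi=A^0\xi \). Differentiating again gives
  \begin{equation}
    \label{eq:legendre}
    \Hess\psi-B^0(\xi)=A^0\bigl((A^0)^{-1}-\bar A^{-1}\bigr)A^0,
  \end{equation}
  where \( A^0 \) and \( B^0 \) are evaluated at \( \tilde w \) and
  \( \bar A \) at \( w \).

  The derivative of \( \bar p \) along \( R \) is \( \bar p \), and
  \( p^0 \) is homogeneous of degree \( -1 \). So in the variable
  \( \tilde w \) the field \( R \) is exactly the homothety
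  \( -\rho\,\partial_\rho \). Let \( \vartheta=\cO(s) \) be the angle from
  the eigenframe of \( A^0(\tilde w) \) to that of \( \bar A(w) \). The
  former frame is constant along \( R \), so \eqref{eq:slice} gives
  \begin{equation*}
    R\vartheta=\frac{\bar B(R,\bar e_1,\bar e_2)}{\bar\mu_1-\bar\mu_2}
    =\cO(s+2).
  \end{equation*}
  As \( \rho\,\partial_\rho \) is injective on terms of positive exponent, we
  conclude that \( \vartheta=\cO(s+2) \). By~\eqref{eq:legendre}, this means
  \begin{equation}
    \label{eq:first}
    \cL\psi=\cO(s+2).
  \end{equation}
  In~\eqref{eq:slice-eikonal} we have
  \( \bar p\cdot\bar p=V^0(\tilde w) \). Expand \( V^0(\tilde w-\xi) \) and
  use \( N^0\cdot\xi=p^0\cdot\nabla\psi \). In the variable \( \tilde w \) we
  obtain
  \begin{equation}
    \label{eq:second}
    \begin{split}
      2\cT\psi&=\rho^2M^0(\xi,\xi)+E\rho^2+W_2\rho^4+W_3\rho^5\cos3\theta\\
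      &\qquad+\cO(\min\{3s,s+2,6\}).
    \end{split}
  \end{equation}
  Note that \( \rho^2M^0(\xi,\xi)=\cO(2s) \).

  \emph{The obstruction.} Since \( W_2\ne0 \), equation~\eqref{eq:second}
  shows that \( s\leqslant4 \). Let \( f\,(\log\rho)^j \), with
  \( f=\rho^sh(\theta,z) \), be the leading term of \( \psi \). Fix \( z \)
  so that \( f\not\equiv0 \). By \eqref{eq:first} and~\eqref{eq:second},
  \( \cL f=0 \) and \( \cT f=\kappa\rho^s \), where \( \kappa=0 \) unless
  \( j=0 \) and \( s\in\{2,4\} \). Proposition~\ref{prop:modes} now gives
  \( \tau=-2 \), and \( s=4 \) or \( s=1 \). Changing the sign of \( U \) if
  necessary, we may assume that \( U^0=\log(\rho^3\sin3\theta) \). Put
  \( \chi=\cos3\theta \).

  Suppose \( s=4 \) and consider the part \( \psi_5 \) of \( \psi \) with
  exponent five. It contains no logarithms, for otherwise the coefficient of
  the highest one would contradict Proposition~\ref{prop:modes}(a). So
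  \( \cL\psi_5=0 \) and \( 2\cT\psi_5=W_3\rho^5\chi \).
  By~\eqref{eq:exceptional}, there is a constant \( k \) such that
  \begin{gather*}
    \psi_5=\rho^5\bigl(\tfrac1{12}W_3\chi+k\chi^{5/3}\bigr),\\
    \sin3\theta\,\cL\psi_5
    =\rho^5\bigl(\tfrac1{12}W_3(54+12\chi^2)+120k\chi^{2/3}\bigr).
  \end{gather*}
  As \( W_3\ne0 \), the last expression is not identically zero. This is a
  contradiction.

  Suppose finally that \( s=1 \), so \( f=bf_1 \) with \( b\ne0 \).
  By~\eqref{eq:quadratic}, the leading term of \( \rho^2M^0(\xi,\xi) \) is
  \( 2b^2\rho^2\chi^{-4/3}(\log\rho)^{2j} \). As before,
  Proposition~\ref{prop:modes}(a) shows that no higher power of
  \( \log\rho \) occurs in \( \psi \) with exponent two. Let
  \( \psi_2\,(\log\rho)^{2j} \) be the term of \( \psi \) with exponent two
  and this power of \( \log\rho \). Then \( \cL\psi_2=0 \) and
  \( 2\cT\psi_2=\rho^2(E'+2b^2\chi^{-4/3}) \), where \( E' \) is \( E \) or
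  \( 0 \). Using \eqref{eq:exceptional} again, we find
  \begin{gather*}
    \psi_2=\rho^2\bigl(\tfrac1{12}E'+\tfrac1{18}b^2\chi^{-4/3}
    +k\chi^{2/3}\bigr),\\
    \sin3\theta\,\cL\psi_2=\rho^2\bigl(E'\chi+\tfrac83b^2\chi^{-7/3}
    +(12k-2b^2)\chi^{-1/3}\bigr).
  \end{gather*}
  The coefficient of \( \chi^{-7/3} \) is non-zero, so we again have a
  contradiction.
\end{proof}

For \( n \) particles we take \( w \) as in~\S\ref{sec:three} and
\( z=(\sqrt3\,\bar x,x_4,\dots,x_n) \). A \emph{sector at a triple
collision} is a sector in these coordinates, for some ordering of the
particles.

\begin{theorem}
  \label{thm:all}
  Let \( V \) be a Calogero potential~\eqref{eq:V} for \( n\geqslant4 \)
  particles. Then equations \eqref{eq:structure} and~\eqref{eq:eikonal} have
  no solution on a sector at a triple collision for which \( U \) is
  polyhomogeneous. This remains true if \( F \) is only required to exist on
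  a dense open subset of the sector.
\end{theorem}

\begin{proof}
  Shrink the sector so that no other collisions occur at \( w=0 \). Write
  \( \cV(t)=2/t^2+v_0+v_2t^2+\dotsb \). By~\eqref{eq:moments}, the potential
  has the form~\eqref{eq:tidal} with
  \begin{equation*}
    W_2=3v_2+\omega^2+\frac12\sum_{j\geqslant4}\cV''(\bar x-x_j),\qquad
    W_3=\frac1{6\sqrt6}\sum_{j\geqslant4}\cV'''(\bar x-x_j).
  \end{equation*}
  These are non-constant analytic functions of \( x_4 \), so they have no
  zeros on a smaller sector. The function \( U \) is admissible by
  Lemma~\ref{lem:admissible}. As \( U \) is real, \eqref{eq:eikonal} shows
  that \( \rho\nabla_wU \) is bounded. This contradicts
  Proposition~\ref{prop:collision}.
\end{proof}

\begin{remark}
  \label{rem:puiseux}
  If the components of \( \nabla U \) are algebraic functions of \( x \),
  then \( U \) is polyhomogeneous on a smaller sector. Indeed, each component
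  is a root of a square-free polynomial whose coefficients are analytic in
  \( (\rho,\theta,z) \). On a suitable open set of values of
  \( (\theta,z) \), its leading coefficient and discriminant are powers of
  \( \rho \) times units. By Puiseux's theorem each root is then a convergent
  Laurent series in some \( \rho^{1/r} \) with analytic coefficients, and we
  may integrate.
\end{remark}

\begin{corollary}
  \label{cor:classes}
  Let \( V \) be the rational potential for \( n\geqslant4 \) particles.
  There is no solution of \eqref{eq:structure} and~\eqref{eq:eikonal}, on the
  complement of an algebraic hypersurface in \( x_1<\dots<x_n \), such that
  either
  \begin{enumerate}
  \item[(a)] \( \nabla U \) is algebraic, or
  \item[(b)] \( F=\sum_\alpha f_\alpha\,\alpha(x)^2\log|\alpha(x)|+F_1 \),
    where the sum is over finitely many real covectors, the \( f_\alpha \)
    are real constants and \( F_1 \) is analytic near some point of a triple
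    collision on the boundary.
  \end{enumerate}
\end{corollary}

\begin{proof}
  We may choose a sector that misses the hypersurface. Case (a) is then
  Remark~\ref{rem:puiseux}. In case (b), choose the sector so that each
  \( \alpha(x) \) is either a unit or \( \rho \) times a unit. The second
  equation of~\eqref{eq:structure} says that \( p \) is parallel for the flat
  connection \( d-\sum2f_\alpha\,\alpha\otimes\alpha\,d\alpha/\alpha \), plus
  analytic terms. This has a logarithmic pole along \( \rho=0 \), and its
  residue is a constant real symmetric matrix. Its parallel sections are thus
  finite sums of terms \( \rho^s(\log\rho)^j \), with \( s \) real, times
  analytic functions~\cite{Deligne}. So \( U \) is polyhomogeneous.
\end{proof}

Case (b) contains the prepotentials \( F \) used in~\cite{Wyllard,GLP2},
including those with a radial term. No ansatz is made for \( U \).

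\section{The Four-Particle Problem}
\label{sec:four}

In the superconformal problem one splits off the centre of mass and looks for
a prepotential \( U \) depending only on the relative
coordinates~\cite[\S4]{GLP2}. For four particles we can dispense with all
assumptions about collisions.

\begin{theorem}
  \label{thm:four}
  Let \( V \) be the rational potential for four particles. Equations
  \eqref{eq:structure} and~\eqref{eq:eikonal} have no solution, on any
  non-empty open set, with \( U \) translation-invariant and
  \( x\cdot\nabla U \) constant. In particular, there is no such solution
  satisfying the conditions~\eqref{eq:conformal} for
  \( \su(1,1|2) \)-symmetry, for any central charge.
\end{theorem}

Suppose that there is a solution, with \( x\cdot p=-C \). We restrict to the
hyperplane \( \sum x_i=0 \), which we identify with \( \mathbb R^3 \). Our aim
is to continue \( U \) to a triple collision.

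If \( A \) has three distinct eigenvalues, then two of them are non-zero and
Lemma~\ref{lem:admissible} gives \( B(e_1,e_2,e_3)=0 \). So at every point,
and for all vectors \( y_0,y_1,y_2 \),
\begin{equation}
  \label{eq:haantjes}
  \sum_{\pi}\sgn(\pi)\,
  B\bigl(A^{\pi(0)}y_0,A^{\pi(1)}y_1,A^{\pi(2)}y_2\bigr)=0,
\end{equation}
where \( \pi \) runs over the permutations of \( \{0,1,2\} \). Indeed, on
eigenvectors the left-hand side is \( B \) times a Vandermonde determinant.
Conversely, \eqref{eq:haantjes} and \eqref{eq:euler} imply admissibility,
even for complex \( U \), since the vectors \( u \) in~\eqref{eq:admissible}
are spanned by \( e_3 \) and \( x \).

\begin{lemma}
  Where \( K=\det(x,p,N) \) is non-zero, write
  \( Mp=\alpha x+\beta p+\gamma N \). Then the derivative of \( \tr A \)
  along \( N \) is
  \begin{equation}
    \label{eq:trace}
    N(\tr A)=-\tr A^3+3\alpha-\beta\tr A-\gamma\tr A^2+2\tr(AM).
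  \end{equation}
\end{lemma}

\begin{proof}
  We have \( p=-Ax \) and \( N=-A^2x \). So \( K\ne0 \) implies that the
  eigenvalues \( \mu_a \) are distinct and that the components \( x_a \) in
  an eigenbasis are non-zero. As \( B_{123}=0 \), equations \eqref{eq:flow}
  and~\eqref{eq:euler} give, for \( a\ne b \),
  \begin{equation*}
    x_aB_{aab}+x_bB_{abb}=0,\qquad p_aB_{aab}+p_bB_{abb}=M_{ab}.
  \end{equation*}
  Hence \( (\mu_b-\mu_a)x_aB_{aab}=M_{ab} \). Using also
  \( \sum_bx_bB_{aab}=-2\mu_a \), we get
  \begin{equation*}
    N(\tr A)=-\sum_{a,b}\mu_b^2x_bB_{aab}
    =2\tr A^3-\sum_{a\ne b}(\mu_a+\mu_b)M_{ab}\frac{x_b}{x_a}.
  \end{equation*}
  Since \( Mx=-3N \), the last sum is
  \( 3\tr A^3-\sum_a(Mp)_a/x_a-2\tr(AM) \). Finally,
  \( (Mp)_a/x_a=\alpha-\beta\mu_a-\gamma\mu_a^2 \).
\end{proof}

Let \( X=\diag(x_1,\dots,x_4) \), and let \( L \) be Moser's Lax matrix for
the attractive potential \( -\frac12V \). In particle coordinates it has
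\( L_{ii}=\partial U/\partial x_i \) and \( L_{ij}=1/(x_i-x_j) \). Then
\( [X,L]=\one\one^T-\Id \), where \( \one=(1,1,1,1)^T \), and
\( \tr L=0=\tr L^2 \) by translation invariance and~\eqref{eq:eikonal}. The
gradient lines \( \dot x=p \) satisfy \( \ddot x=N \). Along them the spectrum
of \( L \) is constant, and the positions at time \( t \) are the eigenvalues
of \( X+tL \), see~\cite{OP,KKS}.

When \( L \) has simple spectrum \( \lambda \), we use the standard dual
coordinates, as in~\cite{Wilson}. Write \( L=P\diag(\lambda)P^{-1} \). The
diagonal entries of \( P^{-1}[X,L]P \) vanish, so we may normalise \( P \) by
\( P\one=\one \), and then \( \one^TP=\one^T \). The matrix \( P^{-1}XP \) has
off-diagonal entries \( 1/(\lambda_j-\lambda_i) \). Let \( \eta \) be its
diagonal. Then \( \lambda,\eta\in\mathbb C^3 \) satisfy
\( \lambda\cdot\lambda=0 \) and \( \lambda\cdot\eta=-C \), and \( (x,p) \) is
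an algebraic function of \( (\lambda,\eta) \). Since \( dP\,P^{-1} \)
annihilates \( \one \), we have
\begin{equation}
  \label{eq:dU}
  dU=-x\cdot dp=-\tr(X\,dL)=-\eta\cdot d\lambda-d\log\det P .
\end{equation}

\begin{proposition}
  \label{prop:spectrum}
  On some smaller open set one of the following holds:
  \begin{enumerate}
  \item[(a)] the spectrum of \( L \) is a multiple of a fixed
    \( \lambda^0 \), possibly zero;
  \item[(b)] the spectrum is simple and
    \( \eta=CN(\lambda)/V(\lambda) \) modulo \( \lambda \), so that
    \( \eta\cdot d\lambda=\frac12C\,d\log V(\lambda) \);
  \item[(c)] the spectrum is simple, \( C=0 \) and
    \( (\eta\cdot d\lambda)^2=V(\lambda)\,d\lambda\cdot d\lambda \).
  \end{enumerate}
  In cases (b) and (c), the point \( [\lambda] \) of the null conic is not
  constant.
\end{proposition}

\begin{proof}
  The functions \( \tr L^3 \) and \( \tr L^4 \) are homogeneous in \( x \) and
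  constant along \( p \). If their differentials are everywhere dependent,
  then we have~(a). Otherwise there is a curve \( x(\sigma) \), transverse to
  the span of \( x \) and \( p \), along which \( \lambda \) is simple,
  \( V(\lambda)\ne0 \) and \( \lambda_\sigma \) is not proportional to
  \( \lambda \). As \( \lambda \) is null, we have
  \( \lambda\times\lambda_\sigma=\delta\lambda \) with
  \( \delta^2=-\lambda_\sigma\cdot\lambda_\sigma\ne0 \). So
  \begin{equation}
    \label{eq:det}
    \det(\lambda,y,\lambda_\sigma)=-\delta\,\lambda\cdot y,\qquad
    \det(\lambda,N(\lambda),\lambda_\sigma)=\delta V(\lambda).
  \end{equation}

  Let \( x(t,\sigma) \) be the gradient line through \( x(\sigma) \). The
  matrix \( A \) sends \( p,x,x_\sigma \) to \( N,-p,p_\sigma \). Thus for
  fixed \( \sigma \) all the terms in~\eqref{eq:trace} are algebraic
  functions of \( t \), and the identity may be continued to \( t=\infty \).
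  There, after relabelling the particles, \( x \) is given by the eigenvalues
  of \( t\diag(\lambda)+P^{-1}XP \). Together with \( \ddot x=N \), this
  gives
  \begin{equation*}
    x=t\lambda+\eta+\frac{N(\lambda)}{2t}+O(t^{-2}),\qquad
    x-tp=\eta+\frac{N(\lambda)}t+O(t^{-2}).
  \end{equation*}
  Put \( J=\det(p,x,x_\sigma) \). Replacing \( x \) by \( x-tp \) in the
  determinants, we get
  \begin{gather*}
    K=K_0t^{-3}+O(t^{-4}),\qquad K_0=\det(\eta,\lambda,N(\lambda)),\\
    J=\delta Ct+J_0+O(t^{-1}),\qquad
    J_0=\det(\lambda,\eta,\eta_\sigma)+\delta V(\lambda).
  \end{gather*}
  The equation \( K_0=0 \) is equivalent to~(b). When \( C=0 \), write
  \( \eta=a\lambda_\sigma \) modulo \( \lambda \) and differentiate
  \( \lambda\cdot\eta=0 \). This gives
  \( J_0=\delta(a^2\delta^2+V(\lambda)) \), so \( J_0=0 \) is equivalent
  to~(c). If one of these conditions holds on an interval, then it holds on
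  the open set swept out by the flow and the dilations. So it is enough to
  rule out a value of \( \sigma \) for which \( K_0\ne0 \) and
  \( (C,J_0)\ne(0,0) \).

  For such a value, \( J \) has exact order \( t^j \), where \( j=1 \) if
  \( C\ne0 \) and \( j=0 \) if \( C=0 \). We compare the terms of order
  \( t^{-3} \) in~\eqref{eq:trace}. First,
  \begin{equation*}
    \tr A=\dot J/J=j/t+O(t^{-2}),\qquad
    \tr A^2=\tr M-\tfrac d{dt}\tr A=j/t^2+O(t^{-3}).
  \end{equation*}
  Next, \( M=O(t^{-4}) \), so
  \( Mp=t^{-1}\bigl(Mx-M(x-tp)\bigr)=-3N/t+O(t^{-5}) \). Cramer's rule now
  gives \( \alpha=O(t^{-5}) \) and \( \beta=O(t^{-4}) \), whilst
  \( \gamma=\dot K/K=-3/t+O(t^{-2}) \). By~\eqref{eq:det},
  \begin{align*}
    J\det A&=\det(p,N,p_\sigma)=\delta V(\lambda)t^{-3}+O(t^{-4}),\\
    J\tr(AM)&=\det(MN,x,x_\sigma)-\det(p,Mp,x_\sigma)+\det(p,x,Mp_\sigma)\\
    &=3\delta V(\lambda)t^{-3}+O(t^{-4}).
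  \end{align*}
  Recall that
  \( \tr A^3=3\det A+\frac32\tr A\tr A^2-\frac12(\tr A)^3 \). Up to
  \( O(t^{-4}) \), the right-hand side of~\eqref{eq:trace} is therefore
  \( 2t^{-3} \) if \( j=1 \), and \( 3\delta V(\lambda)J_0^{-1}t^{-3} \) if
  \( j=0 \).

  For the left-hand side, write \( N=n_1p+n_2x+n_3x_\sigma \). Cramer's rule
  gives \( n_i=O(t^{-i-j}) \). Hence
  \begin{equation*}
    N(\tr A)=n_1\partial_t\tr A-2n_2\tr A+n_3\partial_\sigma\tr A=O(t^{-4})
  \end{equation*}
  for both values of \( j \). This contradicts~\eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  We first show that \( p \) is an algebraic function of \( x \) on some open
  set. In cases (b) and (c) of Proposition~\ref{prop:spectrum}, the pair
  \( (\lambda,\eta) \) lies in an algebraic variety of dimension three, and
  hence so does \( (x,p) \). In case (a), fix \( x \) not orthogonal to any
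  non-zero permutation of \( \lambda^0 \). Consider the variety of those
  \( p\in\mathbb C^3 \) for which \( x\cdot p=-C \) and the spectrum of
  \( L \) is a multiple of \( \lambda^0 \). If it were unbounded, then
  \( p/\|p\| \) would accumulate at a non-zero multiple of a permutation of
  \( \lambda^0 \) orthogonal to \( x \). So it is bounded and therefore
  finite, as required.

  Continue \( p \) analytically to a sector at a triple collision, where
  \( z \) is now a single non-zero coordinate. The continuation may be
  complex. It is still a gradient \( \nabla U \) and still satisfies
  \eqref{eq:eikonal}, \eqref{eq:euler} and~\eqref{eq:haantjes}, together with
  the relevant case of Proposition~\ref{prop:spectrum}. So \( U \) is
  admissible. By Remark~\ref{rem:puiseux} we may assume that it is
  polyhomogeneous, with no logarithms in \( \nabla U \). The potential has
  the form~\eqref{eq:tidal} with \( W_2W_3\ne0 \). By
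  Proposition~\ref{prop:collision}, it only remains to show that \( U \) has
  no negative exponents.

  In cases (b) and (c), restrict~\eqref{eq:dU} to a generic ray
  \( \rho\to0 \). There \( \det P \) and \( V(\lambda) \) are non-zero
  Puiseux series, so their logarithmic derivatives are \( O(\rho^{-1}) \).
  The expression \( V(\lambda)\,d\lambda\cdot d\lambda \) is a quadratic
  differential on the null conic. Its poles are at most double, because each
  line \( \lambda_i=\lambda_j \) meets the conic transversely. So in both
  cases \( \partial_\rho U=O(\rho^{-1}) \), as required.

  In case (a), suppose that \( U \) has least exponent \( -k<0 \). By
  \eqref{eq:eikonal}, the leading term of \( p \) is a non-zero null vector in
  the \( w \)-plane, of order \( \rho^{-k-1} \). Such a vector is a multiple
  of \( (1,\zeta,\zeta^2,0) \), with \( \zeta \) a primitive cube root of
  unity. The off-diagonal entries of \( L \) are \( O(\rho^{-1}) \). So
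  \( \lambda^0 \) has a zero entry and \( \det L=0 \). The upper
  \( 3\times3 \) block of \( L \) has inverse \( O(\rho^{k+1}) \), and the
  off-diagonal entries in the last row and column are bounded. Thus
  \( \det L=0 \) gives \( L_{44}=O(\rho^{k+1}) \). But \( \partial_zU \) is a
  constant multiple of \( L_{44} \), so
  \( \rho\,\partial_\rho U=-C-z\,\partial_zU \) is bounded. This contradicts
  \( k>0 \).
\end{proof}

\begin{remark}
  The proof of Theorem~\ref{thm:four} uses the fact that \( x \), \( p \) and
  \( N \) span the space of relative positions, which fails for
  \( n\geqslant5 \). For those \( n \), and for four particles without
  conformal symmetry or translation invariance, our results do not exclude a
  solution that is polyhomogeneous on no sector at a triple collision.
\end{remark}

\end{document}
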